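\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Real Fr{\o}yshov invariants of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

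\begin{abstract}
We study the Real Fr{\o}yshov invariants of satellites with even winding number and arbitrary companion, and show that they are governed by the Heegaard Floer invariants $V_i$ of the companion. For every pattern whose axis has lifts with nonzero linking number, we determine them up to an error independent of the companion. For all cables $J_{2p,q}$ we give a closed formula in every $\operatorname{spin}^c$ structure, and for the Whitehead double we prove $\delta_R(\Wh_+(J))=-V_0(J)$. We give applications to the concordance order of Whitehead doubles and to M\"obius bands in the $4$-ball.
\end{abstract}

\maketitle

\section{Introduction}

Real Seiberg--Witten theory assigns Floer-theoretic invariants to $3$-manifolds with involutions, and hence, through double branched covers, to knots. Among them are the \emph{Real Fr{\o}yshov invariants}
\[
\delta_R(K,\s)\in\Q
\]
of Konno--Miyazawa--Taniguchi \cite{KMT}, one for each $\operatorname{spin}^c$ structure $\s$ on the double branched cover $\Sigma_2(K)$. The value $\delta_R(K)$ at the spin structure is a homomorphism on the smooth concordance group. Kang--Park--Taniguchi \cite{KPT} used these invariants and their refinements to prove that $(2n,1)$-cables of the figure-eight knot are not slice. Jo \cite{Jo} used the non-spin values to obstruct torus knots $T_{4,q}$ from bounding M\"obius bands.

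The computations behind these applications need the cover to be a Seifert manifold or an almost rational plumbed manifold \cite{KPT,FT,Jo}. For the torus knots $T_{2p,q}$, Jo's lattice formula gives a finite algorithm, and a closed formula when $p=2$. For satellites, Miyazawa--Park--Taniguchi \cite{MPT} proved a formula for patterns of odd winding number. The knots in both applications above have even winding number, and this is the case we treat, with no hypothesis on the companion.

Let $V_0(J)\geq V_1(J)\geq\cdots$ be the knot Floer invariants which compute the correction terms of positive surgeries on a knot $J$ \cite{NW}, and let $\overline J$ be the mirror of $J$. Let $P\subset S^1\times D^2$ be a pattern of even winding number. The meridian $\mu$ of the solid torus has two lifts $\mu_\pm$ to $\Sigma_2(P(U))$, where $U$ is the unknot. Put
\[
\kappa(P):=\lk(\mu_+,\mu_-)\in\Q .
\]

\begin{theorem}\label{thm:patterns}
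Let $P$ be a pattern of even winding number. There is a constant $C=C(P)$ such that, for every knot $J$ and every spin$^c$ structure $\s$ on $\Sigma_2(P(J))$,
\[
\begin{aligned}
|\delta_R(P(J),\s)+V_0(J)|&\leq C &&\text{if }\kappa(P)>0,\\
|\delta_R(P(J),\s)-V_0(\overline J)|&\leq C &&\text{if }\kappa(P)<0.
\end{aligned}
\]
If $\kappa(P)=0$, then $-V_0(J)-C\leq\delta_R(P(J),\s)\leq V_0(\overline J)+C$.
\end{theorem}

Our second main result removes the error for cables. Let $p,q\geq1$ be coprime, with $q$ odd. The group $H^2(\Sigma_2(J_{2p,q}))\cong\Z_q$ is generated by $\PD[\mu_+]$, and we write $\s[a]$ for the $\operatorname{spin}^c$ structure with $c_1=a\PD[\mu_+]$. Every $\operatorname{spin}^c$ structure is $\s[a]$ for some odd $a>0$. Put
\[
h(p,q):=\sum_{j=0}^{p-1}(-1)^{\lfloor jq/p\rfloor}.
\]
For real $x$, let $[x]$ be the integer nearest to $x$, and for $x\geq 0$ put $V_J(x):=V_{[x]}(J)$. At half-integers we take averages:
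\[
[n+\tfrac12]:=n+\tfrac12,\qquad V_J(n+\tfrac12):=\tfrac12\bigl(V_n(J)+V_{n+1}(J)\bigr).
\]

\begin{theorem}\label{thm:cables}
For every knot $J$, all $p,q$ as above, and every odd $a>0$,
\[
\delta_R(J_{2p,q},\s[a])=\frac1{16}\left(\frac{pa^2}{q}-h(p,q)\right)-\sum_{\substack{0<j<a\\ j\equiv a+2\ (4)}}\left[\frac{pj}{2q}\right]-V_J\!\left(\frac14\min_{b\ \mathrm{odd}}\left|a-\frac{bq}{p}\right|\right).
\]
\end{theorem}

Cables with $q<0$ are covered by taking mirrors, and cables of odd winding number by Proposition~\ref{prop:odd}. Thus the Real Fr{\o}yshov invariants of every cable are determined by invariants of its companion.

\begin{remark}
For $J=U$, Theorem~\ref{thm:cables} is a closed formula for all even torus knots. If $p=2$, $q=4k+l$ with $l\in\{1,3\}$, and $a=q-2i$, then $h(2,q)=3-l$ and the sum equals $\max\{0,\lceil(k-i)/2\rceil\}$. This recovers \cite[Theorem 1.5]{Jo}. For $p=1$ and $a=q-4i>0$ the last term is $V_i(J)$, so the invariants of the $(2,q)$-cables determine all the $V_i(J)$.
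\end{remark}

We also obtain an exact answer for the untwisted Whitehead doubles $\Wh_\pm(J)$, where the sign is that of the clasp.

\begin{theorem}\label{thm:whitehead}
For every knot $J$, we have $\delta_R(\Wh_+(J))=-V_0(J)$.
\end{theorem}

Problem 1.38 of \cite{Kirby} asks whether $J$ must be slice if its Whitehead double is. Theorem~\ref{thm:whitehead} has the following consequence.

\begin{corollary}\label{cor:whitehead}
If $V_0(J)>0$, then $\Wh_+(J)$ has infinite order in the smooth concordance group. If $\Wh_+(J)$ and $\Wh_-(J)$ both have finite order, then $\mathit{CFK}^\infty(J)$ is, up to filtered homotopy equivalence, the sum of the complex of the unknot and an acyclic complex.
\end{corollary}

Hedden \cite{Hedden} obtained the first conclusion under the stronger hypothesis $\tau(J)>0$. The ordinary correction term of the double branched cover, studied by Manolescu--Owens \cite{MO}, detects $V_0(J\#J^r)$ rather than $V_0(J)$.

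Finally, we return to the smooth nonorientable $4$-genus $\gamma_4$.

\begin{corollary}\label{cor:mobius}
Let $q\equiv3\pmod4$ be prime, and let $p>0$ satisfy $p\equiv-1\pmod q$. Then $\gamma_4(T_{2p,q})=1$, but $\gamma_4(J_{2p,q})\geq2$ for every knot $J$ with $V_0(J)>0$. In particular, $\gamma_4(J_{4,3})=2$ for all such $J$.
\end{corollary}

Two questions remain beyond these methods. We compute Fr{\o}yshov invariants, not the full Real Floer homotopy types, and we do not decide the values of $\gamma_4(T_{4,q})$ left open in \cite{Jo}.

\subsection*{Outline of the proofs}
The double branched cover of an even satellite contains two copies of the exterior of $J$, exchanged by the involution. Real Seiberg--Witten theory on two exchanged copies of a manifold is ordinary Seiberg--Witten theory on one copy. A doubling formula of this kind for integral homology spheres appears in \cite{KPT2}; see \cite{LO} for related decompositions in real Heegaard Floer theory. In Section~\ref{sec:prelim} we put this principle in the form of a Fr{\o}yshov inequality.

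To prove Theorem~\ref{thm:patterns}, we attach an exchanged pair of $2$-handles which splits off two copies of a surgery on $J$. The slope can be chosen to make the anti-invariant intersection form positive or negative, so we get bounds on both sides. Definite cobordisms, and the condition $\kappa(P)\neq0$, play a similar role in the instanton arguments of Hedden--Pinz\'on-Caicedo \cite{HP}.

The proof of Theorem~\ref{thm:cables} depends on the parity of $p$. For even $p$ we construct a cobordism to two copies of $S^3_{q/2p}(J)$ whose rational second homology is invariant, so that the inequality is an equality. Invariant classes are discarded in a related way in \cite{MPT,FT}. For odd $p$ this cobordism is not available. Instead we place the cable between two cables with even $p$, using the pinch moves of Batson \cite{Batson}. Two extensions of each $\operatorname{spin}^c$ structure then give four inequalities which determine the invariant, and this is where the averages of the $V_i$ arise.

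For Theorem~\ref{thm:whitehead}, we place $\Wh_+(J)$ between $J_{4,1}$ and $J_{2,1}$ by two band moves. The first is suggested by the counterexamples of Lobb \cite{Lobb} and Longo \cite{Longo} to Batson's conjecture.

\section{Real Fr{\o}yshov invariants and correction terms}\label{sec:prelim}

\subsection{Real Fr{\o}yshov invariants}
We follow the conventions of \cite[Section 2]{Jo}. An orientation-preserving involution $\tau$ is \emph{odd} if its fixed set is nonempty and has codimension two everywhere. On a connected $3$- or $4$-manifold with $b_1=0$ and an odd involution, a $\operatorname{spin}^c$ structure $\s$ carries a Real structure exactly when $\tau^*\s\cong\overline\s$ \cite{KMT}. We then call $\s$ \emph{Real}. Every $\operatorname{spin}^c$ structure on $\Sigma_2(K)$ is Real.

Let $Y$ be a rational homology sphere with an odd involution and a Real $\operatorname{spin}^c$ structure. The spectrum $\SWF_R(Y,\s)$ has a $\Z_2$-action, and its Borel cohomology is a module over $\F_2[W]$ with $|W|=1$. By definition, $2\delta_R(Y,\s)$ is the least degree of a non-torsion class. The invariant vanishes on $S^3$, changes sign with the orientation, and is additive under connected sum \cite{KMT}. It is unchanged by conjugation, since $\tau$ is an equivariant diffeomorphism carrying $\s$ to $\overline\s$.

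For any rational homology sphere $M$, the least degree of a non-torsion class in $\widetilde H^*_{S^1}(\SWF(M,\s);\F_2)$ is the Heegaard Floer correction term $d(M,\s)$. This follows from the isomorphisms of \cite{LM,KLT} and their compatibility with gradings \cite{CG,Ramos}.

\subsection{Exchanged boundary components}
Write $b_+^{-\tau}$ for the dimension of a maximal positive definite subspace of the $(-1)$-eigenspace of $\tau^*$ on $H^2(-;\R)$.

\begin{proposition}\label{prop:ineq}
Let $X$ be a compact connected oriented smooth $4$-manifold with $b_1(X)=0$, an odd involution $\tau$, and a Real spin$^c$ structure $\ts$. Suppose that
\[
\partial X=\coprod_iY_i\ \sqcup\ \coprod_j(M_j\sqcup\tau M_j)
\]
is a union of rational homology spheres, and that $\tau$ restricts to an odd involution of each $Y_i$. If $b_+^{-\tau}(X)=0$, then
\begin{equation}\label{eq:ineq}
\frac{c_1(\ts)^2-\sigma(X)}{16}\leq\sum_i\delta_R(Y_i,\ts|_{Y_i})+\frac12\sum_jd(M_j,\ts|_{M_j}).
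\end{equation}
If $\tau^*$ is the identity on $H^2(X;\Q)$, then $c_1(\ts)^2=0$ and equality holds.
\end{proposition}

\begin{proof}
We follow the proof of \cite[Theorem 3.23]{KMT}, which treats invariant boundary components. Choose an invariant metric which is a product near $\partial X$, a Real structure $\mathcal I$ on $\ts$, and an $\mathcal I$-invariant reference connection with flat determinant on the collar. The Seiberg--Witten map of $X$ in double Coulomb gauge, together with its boundary term \cite{Man,Kha}, commutes with $I(\alpha,\Phi)=(-\tau^*\alpha,\mathcal I\Phi)$ and with $\Z_2=\{\pm1\}\subset S^1$.

Restrict this map, and the flow on the Coulomb slice of $\partial X$, to the $I$-fixed subspaces. The a priori estimates are inherited from the unrestricted equations. Finite-dimensional approximation therefore gives a $\Z_2$-map $f$ from a representation sphere to a suspension of the Conley index of the restricted flow.

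The restricted flow is a product. The factor belonging to $Y_i$ is the flow which defines $\SWF_R(Y_i)$. For an exchanged pair, $I$ is an isometry from the Coulomb slice of $M_j$ to that of $\tau M_j$ which intertwines the flows, and the fixed subspace is its graph. Projection to the first slice identifies this factor with the ordinary flow of $M_j$, with $\Z_2$ acting through $S^1$.

On forms, the linear part of the restricted map has kernel $H^1(X;i\R)^I=0$ and cokernel $H^+(X;i\R)^I=0$. Hence $f$ is a homotopy equivalence on $\Z_2$-fixed sets. On spinors, its real index is the complex index of the Dirac operator. With Atiyah--Patodi--Singer boundary conditions this is
\[
k+\sum_in(Y_i)+2\sum_jn(M_j),\qquad k:=\frac{c_1(\ts)^2-\sigma(X)}8,
\]
where $n$ is the correction term used in the definition of the spectra. The spectrum $\SWF_R(Y_i)$ is desuspended by $n(Y_i)\widetilde\R$, and $\SWF(M_j)$ by $n(M_j)\mathbb C=2n(M_j)\widetilde\R$. So $f$ is a stable $\Z_2$-map
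\[
S^{k\widetilde\R}\longrightarrow\bigwedge_i\SWF_R(Y_i)\wedge\bigwedge_j\SWF(M_j).
\]

By the localization theorem, a Borel class is non-torsion exactly when its restriction to the fixed sphere is nonzero. The $S^1$- and $\Z_2$-fixed sets of $\SWF(M_j)$ coincide, and $H^*(BS^1;\F_2)\to H^*(B\Z_2;\F_2)$ is injective. Thus $\SWF(M_j)$ has a non-torsion $\Z_2$-Borel class of degree $d(M_j)$. The external product of these classes with non-torsion classes of degrees $2\delta_R(Y_i)$ is non-torsion, and so is its pullback by $f$. Its degree is therefore at least $k$, which is \eqref{eq:ineq}.

If $\tau^*=\operatorname{id}$ rationally, then $c_1(\ts)=-\tau^*c_1(\ts)$ is torsion, and \eqref{eq:ineq} applies to both $X$ and $-X$.
\end{proof}

\subsection{Correction terms of surgeries}
Let $m,q>0$ be coprime. In the standard affine labeling of $\operatorname{Spin}^c(S^3_{q/m}(J))$ by $i\in\Z_q$, conjugation is $i\mapsto m-1-i$, and adding $\PD[\mu]$ changes $i$ by $\pm m$ \cite{OS11}. Put $D(q,m,i):=d(S^3_{q/m}(U),i)$. By \cite[Proposition 4.8]{OS03},
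\begin{equation}\label{eq:reciprocity}
D(q,m,i)+D(m,q,i)=\frac{(2i+1-m-q)^2-mq}{4mq}\qquad(0\leq i<m+q).
\end{equation}
Subtracting the identities for $i+m$ and $i$ gives
\begin{equation}\label{eq:step}
D(q,m,i+m)-D(q,m,i)=\frac{2i+1-q}{q}\qquad(0\leq i<q).
\end{equation}
By \cite[Proposition 1.6]{NW}, for $0\leq i<q$,
\begin{equation}\label{eq:NW}
d(S^3_{q/m}(J),i)=D(q,m,i)-2\max\bigl\{V_{\lfloor i/m\rfloor}(J),\,V_{\lfloor(q+m-1-i)/m\rfloor}(J)\bigr\}.
\end{equation}
We also use that $V_n(J)-V_{n+1}(J)\in\{0,1\}$.

\section{Proof of Theorem \texorpdfstring{\ref{thm:patterns}}{1.1}}

\subsection{Linking numbers}
Let $E$ be the exterior of $J$, with meridian $\mu$ and longitude $\lambda$, and let $P$ have even winding number. Then
\[
Y:=\Sigma_2(P(J))=N_P\cup E_+\cup E_-,
\]
where $N_P$ is the double cover of the solid torus branched along $P$, and $E_\pm$ are copies of $E$ exchanged by $\tau$. Since $E$ is a homology solid torus, linking numbers of curves in $N_P$ do not depend on $J$.

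For a curve $\gamma\subset\partial E$, let $\gamma_\pm$ be its lifts, and let a prime denote the push-off along the torus. Projection to $S^3$ gives $\lk(\mu_+,\mu_+')+\lk(\mu_+,\mu_-)=0$. Also, $\lambda_\pm$ bounds a Seifert surface in $E_\pm$. Hence for $\gamma=m\lambda+n\mu$,
\begin{equation}\label{eq:linking}
\lk(\gamma_\pm,\gamma_\pm')=mn-n^2\kappa(P),\qquad\lk(\gamma_+,\gamma_-)=n^2\kappa(P).
\end{equation}

\subsection{Patterns of even winding number}
\begin{proof}[Proof of Theorem \ref{thm:patterns}]
Fix coprime $m,n>0$ with $m\neq2n\kappa(P)$, and put $\gamma=m\lambda+n\mu$. Attach $2$-handles to $Y\times[0,1]$ along $\gamma_+$ and $\gamma_-$, with the torus framings. The new boundary is $M\#Y'\#M$, where $M=S^3_{n/m}(J)$ and $Y'$ is the filling of $N_P$ along $\gamma_\pm$. Attach two $3$-handles along the connected sum spheres. We obtain a $4$-manifold $X$ with an odd involution, with $b_1(X)=0$ and
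\[
\partial X=-Y\sqcup Y'\sqcup M\sqcup\tau M .
\]
By \eqref{eq:linking}, $H_2(X;\Q)$ is spanned by an invariant class of square $2mn$ and an anti-invariant class of square
\[
\nu:=2n\bigl(m-2n\kappa(P)\bigr).
\]
The form is nondegenerate, so $Y'$ is a rational homology sphere. Note that $Y'$ and $\nu$ do not depend on $J$.

Given $\s$, extend it over one $2$-handle and transport the extension to the other by the Real structure. The result extends over the $3$-handles, because the attaching spheres are null-homologous. This gives a Real $\operatorname{spin}^c$ structure $\ts$ on $X$. Let $\alpha$ be the anti-invariant class dual to the difference of the two cocores, so that $\alpha^2=4/\nu$. Rationally $c_1(\ts)$ is a multiple of $\alpha$. Adding a multiple of $\alpha$ to $\ts$, we may assume $|c_1(\ts)^2|\leq4/|\nu|$.

The invariants $\delta_R(Y',-)$ take finitely many values. By \eqref{eq:NW}, every correction term of $M$ differs from $-2V_0(J)$ by an amount bounded in terms of $m,n$. Applying Proposition~\ref{prop:ineq} to $X$ if $\nu<0$, and to $-X$ if $\nu>0$, we get
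\[
\delta_R(Y,\s)\leq-V_0(J)+C\quad(\nu<0),\qquad\delta_R(Y,\s)\geq-V_0(J)-C\quad(\nu>0),
\]
with $C$ depending only on $P,m,n$.

We can always choose $m,n$ with $\nu>0$. If $\kappa(P)>0$, we can also choose them with $\nu<0$. The remaining inequalities follow by taking mirrors, which changes the signs of $\kappa$ and $\delta_R$.
\end{proof}

\subsection{Patterns of odd winding number}
For completeness we record the odd case. At the spin structure it is due to \cite{MPT}. Here $H_1(\Sigma_2(P(J)))$ is the direct sum of $H_1(\Sigma_2(J))$ and $H_1(\Sigma_2(P(U)))$. Write $\s\oplus\s'$ for the $\operatorname{spin}^c$ structure whose first Chern class has components $c_1(\s)$ and $c_1(\s')$.

We say that a spin structure on a torus \emph{bounds on} a slope if it extends over the solid torus with that meridian. This depends only on the slope modulo $2$.

\begin{lemma}\label{lem:spin}
Let $T\subset\Sigma_2(K)$ be an invariant torus on which $\tau$ is translation by half of a primitive class $\ell$. Then the spin structure of $\Sigma_2(K)$ bounds on $\ell$.
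\end{lemma}

\begin{proof}
Since $\tau$ is odd, its lifts to the spin structure have order four. The square of a lift of the half-translation is the monodromy along $\ell$ relative to the translation-invariant framing. So this monodromy is $-1$, which is the bounding case.
\end{proof}

\begin{proposition}\label{prop:odd}
If $P$ has odd winding number, then $\delta_R(P(J),\s\oplus\s')=\delta_R(J,\s)+\delta_R(P(U),\s')$.
\end{proposition}

\begin{proof}
Write $Y=\Sigma_2(P(J))=\widetilde E\cup_TN_P$. The torus $T$ has a basis $\tilde\mu,\lambda$, and $\tau$ translates it by $\tilde\mu/2$. Attach a $2$-handle along $\tilde\mu$ with the torus framing, and then a $3$-handle. This gives $\Sigma_2(J)$ together with the filling of $N_P$ along $\tilde\mu$. A second $2$-handle changes this filling to the one along $\lambda$, which is $\Sigma_2(P(U))$.

The involution extends over each handle with a disk as its fixed set, and it preserves the orientations of the cores of the $2$-handles. So the resulting cobordism $X$ has $b_1=0$, and $H^2(X;\Q)$ is invariant. The class $\tilde\mu$ bounds rationally in $N_P$, so the intermediate filling has $b_1=1$ and neither $2$-handle contributes to the signature.

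The spin structure of $Y$ bounds on $\tilde\mu$ by Lemma~\ref{lem:spin}, and on $\lambda$ because $\lambda$ bounds a surface in $\widetilde E$. Hence it extends over $X$, uniquely since $|H_1(X)|$ is odd. Twisting it by the duals of $(c-\tau c)\times[0,1]$, for curves $c$ in $\widetilde E$ and $N_P$, gives Real structures on $X$ which restrict to all the triples $(\s\oplus\s',\s,\s')$. Now apply Proposition~\ref{prop:ineq}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:cables}}{1.2}}

Let $Y=\Sigma_2(J_{2p,q})$. The two lifts of the cabling slope $2p\lambda+q\mu$ are regular fibers of the Seifert manifold $N_P$, so they cobound an annulus inducing the torus framings. By \eqref{eq:linking}, $2pq-q^2\kappa=q^2\kappa$, that is,
\begin{equation}\label{eq:kappa}
\kappa=p/q,\qquad\lk(\mu_+,\mu_+')=-p/q .
\end{equation}
Since $|H_1(Y)|=\det J_{2p,q}=q$, the class $[\mu_+]=-[\mu_-]$ generates $H_1(Y)$, as stated in the introduction.

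For odd $a>0$, put
\[
S_{p,q}(a):=\sum_{\substack{0<j<a\\ j\equiv a+2\ (4)}}\left[\frac{pj}{2q}\right],\qquad
G_{p,q}(a):=\frac{pa^2/q-h(p,q)}{16}-S_{p,q}(a),\qquad
v_{p,q}(a):=\frac14\min_{b\ \mathrm{odd}}\left|a-\frac{bq}p\right|,
\]
and extend these as even functions of $a$. We must show that $\delta_R(J_{2p,q},\s[a])=G_{p,q}(a)-V_J(v_{p,q}(a))$. For every odd $a$ we have
\begin{equation}\label{eq:G}
G_{p,q}(a+2)-G_{p,q}(a-2)=\phi(a):=\frac{pa}{2q}-\left[\frac{pa}{2q}\right].
\end{equation}
An even function on the odd integers which satisfies \eqref{eq:G} is determined by its value at $1$.

\subsection{The sum \texorpdfstring{$h(p,q)$}{h(p,q)}}
All pairs $(p,q)$ in this subsection are coprime and positive, with $q$ odd.

\begin{lemma}\label{lem:h}
\textup{(a)} The function $f=h$ satisfies
\begin{equation}\label{eq:relations}
\begin{aligned}
f(p,q+2p)&=f(p,q), & f(p,2p-q)&=2-f(p,q)\quad(q<2p),\\
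f(p+2q,q)&=f(p,q)+2, & f(2q-p,q)&=2-f(p,q)\quad(p<2q).
\end{aligned}
\end{equation}
Any function on the pairs with $p$ even which satisfies \eqref{eq:relations} and $f(2,1)=2$ agrees with $h$.

\textup{(b)} Let $p$ be odd and $pq'-p'q=\epsilon=\pm1$, with $q'$ odd and sufficiently large. Then $h(p',q')=h(p,q)-\epsilon$.
\end{lemma}

\begin{proof}
The first two relations follow from the definition: in the second, every term with $j\neq0$ changes sign. Grouping the terms by the value of $\lfloor jq/p\rfloor$ gives
\begin{equation}\label{eq:h}
h(p,q)=\sum_{k=0}^{q-1}(-1)^k(c_{k+1}-c_k),\qquad c_k:=\lceil kp/q\rceil .
\end{equation}
Replacing $p$ by $p+2q$ adds $2k$ to $c_k$. Replacing $p$ by $2q-p$ changes $c_k$ to $2k-c_k$ for $k=0,q$, and to $2k-c_k+1$ otherwise. As $q$ is odd, this proves the last two relations.

If $q>p$, replace $q$ by $|q-2p|$. If $p>q$ and $p\neq2q$, replace $p$ by $|p-2q|$. These moves preserve parities and decrease $p+q$, so they end at $(2,1)$ or $(1,1)$. This proves (a).

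For (b), reduce $(p,q)$ to $(1,1)$ in this way. Since $q'/p'$ is close to $q/p$, the same sequence of linear maps can be applied to $(p',q')$ within the positive quadrant. Each map either preserves both $\epsilon$ and $h(p',q')-h(p,q)$, or changes the sign of both. It remains to note that $h(1,1)=1$, $h(2k,2k+1)=0$ and $h(2k,2k-1)=2$.
\end{proof}

\subsection{The case of even \texorpdfstring{$p$}{p}}
Regard primitive pairs $\pm(m,n)$ as slopes, and put $\mu=(0,1)$ and $\ell=(1,0)$. For three slopes, let $c(\alpha,\beta,\gamma)\in\{0,\pm1\}$ be their cyclic order. It is zero if two of them coincide, and is normalized by $c(\mu,(m,n),\ell)=\sgn(mn)$.

Consider the graph whose vertices are the slopes congruent to $(0,1)$ or $(1,0)$ modulo $2$, with an edge between slopes of intersection number $\pm1$. It is a tree, by the uniqueness of continued fraction expansions with even entries. For $p$ even, choose a path $\mu=\gamma_0,\gamma_1,\dots,\gamma_r=(p,q)$ in this tree and put
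\[
\sigma(p,q):=\sum_{i=1}^rc(\gamma_{i-1},\gamma_i,\ell).
\]
By antisymmetry, this does not depend on the path. We allow $p,q$ of either sign here, and claim that
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma(-p,q)=\sigma(p,-q)=-\sigma(p,q),\qquad\sigma(p+2q,q)=\sigma(p,q),\\
\sigma(p,q)-\sgn(pq)\ \text{ is unchanged by }q\mapsto q+2p .
\end{gathered}
\end{equation}
The first identity follows by reflection. For the second, apply the shear $(m,n)\mapsto(m+2n,n)$, which fixes $\ell$, and precede the sheared path by $(0,1),(1,0),(2,1)$, which contributes zero. For the third, the cocycle identity for $c$ gives
\[
\sigma(p,q)=\sum_ic(\gamma_{i-1},\gamma_i,\mu)+\sgn(pq),
\]
and the last sum is unchanged by a shear fixing $\mu$.

\begin{lemma}\label{lem:doubling}
Let $p$ be even, let $M=S^3_{q/2p}(J)$, and let $\s_0$ be the spin structure of $M$. For every integer $k$,
\[
\delta_R(J_{2p,q},\s[4k])=\frac12\,d\bigl(M,\s_0+k\PD[\mu]\bigr)+\frac{\sigma(p,q)}{16}.
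\]
\end{lemma}

\begin{proof}
Take a tubular neighborhood of $J$ thin enough to miss the cable, and let $\widehat E\subset Y$ be the preimage of its complement. Since $\lk(J,J_{2p,q})=q$ is odd, $\partial\widehat E$ is a single torus. It has a basis $\tilde\lambda,\mu$, where $\tilde\lambda$ is the preimage of $\lambda$, and $\tau$ translates it by $\tilde\lambda/2$. Let $Y(m,n)$ be the filling of $\widehat E$ along $m\tilde\lambda+n\mu$.

Then $Y(0,1)=Y$. The slope $(p,q)$ is a lift of the cabling slope, so $Y(p,q)$ is the double cover of $M$ branched along the cable. In $M$ the cable bounds an embedded disk, and $|H_1(M)|$ is odd. Hence $Y(p,q)=M\#M$, with $\tau$ exchanging the summands and acting on the connected sum sphere as a reflection.

Let $\gamma_0,\dots,\gamma_r$ be a path as above. The trace of the surgery from $Y(\gamma_{i-1})$ to $Y(\gamma_i)$ is a $2$-handle $D^2\times D^2$, whose coordinate circles are these two slopes. One of them is congruent to $\tilde\lambda$ modulo $2$. So $\tau$ extends over the handle as $(z,w)\mapsto(-z,w)$ or $(z,-w)$. It has no isolated fixed point, and it preserves the orientation of the core.

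Stack these traces, and attach a $3$-handle $D^3\times[-1,1]$ along the connected sum sphere, with $\tau$ acting by a reflection on each factor. We obtain $X$ with an odd involution and
\[
\partial X=-Y\sqcup M\sqcup\tau M .
\]
The group $H_1(X)$ is a quotient of $H_1(Y)$, and $\tau$ acts trivially on $H_2(X;\Q)$. The slope $\ell=\tilde\lambda$ bounds in $\widehat E$, namely the preimage of a Seifert surface for $J$. So the $i$-th handle contributes $c(\gamma_{i-1},\gamma_i,\ell)$ to the signature, and $\sigma(X)=\sigma(p,q)$ by Novikov additivity.

The spin structure of $Y$ bounds on $\mu$, and by Lemma~\ref{lem:spin} on $\tilde\lambda$. It therefore bounds on every $\gamma_i$ and extends over $X$. The extension is unique, since $|H_1(X)|$ is odd, so it defines a Real $\operatorname{spin}^c$ structure $\ts_0$. Put
\[
\ts_k:=\ts_0+k\PD\bigl[(\mu_+-\mu_-)\times[0,1]\bigr].
\]
This is Real. Up to conjugation, it restricts to $\s[4k]$ on $Y$ and to $\s_0+k\PD[\mu]$ on $M$. The equality case of Proposition~\ref{prop:ineq} proves the lemma.
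\end{proof}

\begin{proposition}\label{prop:even}
Theorem \textup{\ref{thm:cables}} holds when $p$ is even.
\end{proposition}

\begin{proof}
Put $m=2p$ and $x=i-(m-1)/2\in\Z+\frac12$. The spin structure of $M$ has $x\equiv q/2\pmod q$. If $a$ is odd and $4k\equiv a\pmod q$, then $km\equiv pa/2\pmod q$. So, up to conjugation, $\s_0+k\PD[\mu]$ has
\[
x\equiv\frac{q+pa}2,\qquad i\equiv i(a):=\frac{q+pa+2p-1}{2}\pmod q .
\]
The two indices in \eqref{eq:NW} are the integers nearest to $x/m$ and $(q-x)/m$. The smaller one is the integer nearest to $\operatorname{dist}(x,q\Z)/m=v_{p,q}(a)$. Hence
\[
\delta_R(J_{2p,q},\s[a])=g(a)-V_J(v_{p,q}(a)),\qquad g(a):=\tfrac12D(q,2p,i(a))+\tfrac1{16}\sigma(p,q).
\]
The function $g$ is even. Since $i(a+2)=i(a-2)+m$, the identity \eqref{eq:step} shows that $g$ satisfies \eqref{eq:G}. It remains to prove that $g(1)=G_{p,q}(1)$, that is, that
\[
f(p,q):=\frac pq-8D(q,2p,i(1))-\sigma(p,q)
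\]
equals $h(p,q)$. We apply Lemma~\ref{lem:h}(a). As $T_{4,1}$ is unknotted, $f(2,1)=2$.

The term $D(q,2p,i(1))$ is $d(S^3_{q/2p}(U),\s_0+k\PD[\mu])$ with $4k\equiv1$. A twist of the solid torus exterior of $U$ shows that it is unchanged by $p\mapsto p+2q$, and it changes sign under $p\mapsto-p$. By \eqref{eq:sigma}, $\sigma(p,q)$ has the same two properties. This gives the last two relations in \eqref{eq:relations}.

For the first two, \eqref{eq:reciprocity} gives $8D(q,2p,i(1))=p/q-2-8H(p,q)$, where $H(p,q):=D(2p,q,i(1))$. Thus
\[
f(p,q)-1=8H(p,q)-\bigl(\sigma(p,q)-1\bigr).
\]
We have $2i(1)-(q-1)\equiv p\pmod{2p}$. So $H(p,q)$ is the common correction term of the two conjugate $\operatorname{spin}^c$ structures on $S^3_{2p/q}(U)$ whose first Chern class has order two. It depends only on the oriented lens space. It is therefore unchanged by $q\mapsto q+2p$, and changes sign under $q\mapsto2p-q$. By \eqref{eq:sigma}, the same is true of $\sigma(p,q)-1$. This proves the first two relations.
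\end{proof}

\subsection{Band moves}
Let $P$ and $P'$ be patterns of even winding number which differ by a nonorientable band move in the solid torus. Suppose that the determinants $q,q'$ of $P(J),P'(J)$ are coprime. The double cover $Z$ of $S^3\times[0,1]$ branched along the trace of the move is a cobordism from $\Sigma_2(P(J))$ to $\Sigma_2(P'(J))$ with a single $2$-handle.

The group $H_1(Z)$ is a quotient of the first homology of each end, so it vanishes. Hence $H^2(Z)\cong\Z$, with a generator of square $\pm1/qq'$. Moreover, $\tau^*=-1$ on $H^2(Z)$, because the quotient is $S^3\times[0,1]$. So every $\operatorname{spin}^c$ structure on $Z$ is Real, and the first Chern classes are the odd multiples of the generator.

Let $A\in H^2(Z)$ be dual to the annulus $\mu_+\times[0,1]$. This annulus has a disjoint push-off, so its square is the incoming value of $\lk(\mu_+,\mu_+')$ minus the outgoing value:
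\begin{equation}\label{eq:A}
A^2=\kappa(P')-\kappa(P).
\end{equation}

\begin{lemma}\label{lem:pinch}
Suppose that $p,q,p',q'>0$, that $q,q'$ are odd, and that $pq'-p'q=1$. Then for every odd $a$,
\[
\delta_R(J_{2p,q},\s[a])-\frac{pa^2}{16q}+\frac1{16}\ \leq\ \delta_R(J_{2p',q'},\s[a])-\frac{p'a^2}{16q'} .
\]
\end{lemma}

\begin{proof}
The two cabling curves have intersection number two on the torus, so they differ by a pinch move \cite{Batson}. By \eqref{eq:kappa} and \eqref{eq:A}, $A^2=p'/q'-p/q=-1/qq'$. So $Z$ is negative definite and $A$ generates $H^2(Z)$. Apply Proposition~\ref{prop:ineq} with $c_1(\ts)=aA$.
\end{proof}

\subsection{The case of odd \texorpdfstring{$p$}{p}}
\begin{proof}[Proof of Theorem \ref{thm:cables}]
By Proposition~\ref{prop:even}, we may assume that $p$ is odd. Drop the subscripts $p,q$, and put
\[
F(a):=G(a)-\delta_R(J_{2p,q},\s[a]).
\]
We must show that $F(a)=V_J(v(a))$.

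\textbf{Step 1: Symmetries.} The function $\phi$ in \eqref{eq:G} is odd and has period $2q$. So $G(2q-a)-G(a)$ is unchanged by $a\mapsto a+4$. It vanishes at $a=q$, and also at $a=q+2$ because $\phi(q)=0$. Hence it vanishes identically. Therefore $F$, like $v$, is invariant under $a\mapsto-a$ and $a\mapsto2q-a$. It suffices to treat $0<a\leq q$.

\textbf{Step 2: Two-sided bounds.} Choose positive pairs $(p_\pm,q_\pm)$ with $pq_\pm-p_\pm q=\pm1$ and $q_\pm$ odd and large. Then $p_\pm$ is even, and
\[
q_-/p_-<q/p<q_+/p_+
\]
with both outer terms as close to $q/p$ as we wish. Write $S_\pm,v_\pm$ for the functions associated to $(p_\pm,q_\pm)$.

Let $0<a<2q$. A term $[pj/2q]$ of $S(a)$ has half-integer argument only when $j=q$. Put $t(a)=1$ if this term occurs, that is, if $a>q$ and $a\equiv q+2\pmod4$. Put $t(a)=0$ otherwise. For large $q_\pm$ we have
\[
S_\pm(a)=S(a)\mp\tfrac12t(a),\qquad h(p_\pm,q_\pm)=h(p,q)\mp1,
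\]
the second by Lemma~\ref{lem:h}(b). Apply Lemma~\ref{lem:pinch} from $(p,q)$ to $(p_+,q_+)$, and from $(p_-,q_-)$ to $(p,q)$. Substituting Proposition~\ref{prop:even} for the two outer cables gives
\begin{equation}\label{eq:sandwich}
V_J(v_+(a))-\tfrac12t(a)\ \leq\ F(a)\ \leq\ V_J(v_-(a))+\tfrac12t(a).
\end{equation}

\textbf{Step 3: The case $v(a)\notin\Z+\frac12$.} Let $0<a\leq q$, so that $t(a)=0$. The function $V_J$ is constant near $v(a)$, and $v_\pm(a)$ is close to $v(a)$. So \eqref{eq:sandwich} gives $F(a)=V_J(v(a))$.

\textbf{Step 4: The case $v(a)=n+\frac12$.} Here $|pa-bq|=p(4n+2)$ for some odd $b$. Hence $p$ divides $b$, and $a\equiv q\pm(4n+2)\pmod{2q}$. We always have $4v(a)\leq q/p$, and $q$ is odd, so $4n+2<q/p$. As $0<a\leq q$, it follows that $a=q-4n-2$. Put $a':=q+4n+2$. Then
\[
F(a')=F(a),\qquad t(a)=0,\qquad t(a')=1.
\]
For both $a$ and $a'$, the minimum defining $v$ is attained only at $b=p$, and the same then holds for $v_\pm$. Since $pq_-/p_-<q<pq_+/p_+$, we get
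\[
v_-(a)<n+\tfrac12<v_+(a),\qquad v_+(a')<n+\tfrac12<v_-(a').
\]
Applying \eqref{eq:sandwich} to $a$ and to $a'$ therefore gives
\[
V_{n+1}(J)\leq F(a)\leq V_n(J),\qquad V_n(J)-\tfrac12\leq F(a)\leq V_{n+1}(J)+\tfrac12 .
\]
If $V_n(J)=V_{n+1}(J)$, the first pair of inequalities determines $F(a)$. Otherwise $V_n(J)=V_{n+1}(J)+1$, and the second pair determines it. In both cases $F(a)=\frac12(V_n(J)+V_{n+1}(J))=V_J(v(a))$.
\end{proof}

\section{Whitehead doubles}

\begin{proof}[Proof of Theorem \ref{thm:whitehead}]
Consider tangles on four strands. Let $\sigma_i$ be the positive braid generator, and let $e_i$ be the tangle obtained by replacing its crossing with a cap and a cup. Let $P_3,P_2,P_1,P_0$ be the closures in the solid torus of
\[
\sigma_1\sigma_2\sigma_3,\qquad\sigma_1e_2\sigma_3,\qquad\sigma_1e_2e_3,\qquad e_1e_2e_3 .
\]
The pattern $P_3$ is the $(4,1)$-cable. In $P_2$, the outer two strands run around the solid torus without twisting, and end in a cap and a cup which form a clasp with two positive crossings. So $P_2$ is the positive Whitehead pattern. Straightening a zigzag shows that $P_1$ is the $(2,1)$-cable, and $P_0$ is a trivial circle.

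For $k=1,2,3$, the pattern $P_{k-1}$ is obtained from $P_k$ by the unoriented resolution of a positive crossing. This is a nonorientable band move. Let $Z_k$ be the associated cobordism from $\Sigma_2(P_k(J))$ to $\Sigma_2(P_{k-1}(J))$. All four knots have determinant $1$ and signature $0$.

Draw the satellites using a diagram of $J$ with writhe zero, so that $P_k(J)$ has writhe $k$. The normal Euler number of the trace of an unoriented resolution depends only on the sign of the crossing and the change in writhe. So the three traces have the same Euler number. By the Gordon--Litherland formula \cite{GL}, the three cobordisms $Z_k$ have the same signature.

In $Z_1$, \eqref{eq:A} gives $A^2=\kappa(P_0)-\kappa(P_1)=-1$. Hence every $Z_k$ has intersection form $\langle-1\rangle$. Applying Proposition~\ref{prop:ineq} to $Z_3$ and $Z_2$ with $c_1(\ts)^2=-1$ gives
\[
\delta_R(J_{4,1})\leq\delta_R(\Wh_+(J))\leq\delta_R(J_{2,1}).
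\]
By Theorem~\ref{thm:cables} with $q=a=1$, both outer terms equal $-V_0(J)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:whitehead}]
The first statement holds because $\delta_R$ is a homomorphism to $\Q$. The knot $\Wh_-(J)$ is the mirror of $\Wh_+(\overline J)$. So if both doubles have finite order, then $V_0(J)=V_0(\overline J)=0$. By \cite[Proposition 3.11]{Hom}, this implies the stated splitting of $\mathit{CFK}^\infty(J)$.
\end{proof}

\section{The nonorientable 4-genus}

We use the following facts from \cite[Section 7.1]{Jo}. Suppose that a knot $K$ of prime determinant $q$ bounds a smooth M\"obius band in $B^4$, and let $W$ be the double cover branched along it. Then $b_1(W)=0$, the intersection form of $W$ is $\langle\epsilon q\rangle$ with $\epsilon=\pm1$, and every $\operatorname{spin}^c$ structure on $W$ is Real. A class $\xi$ generating $H^2(W)$ modulo torsion is characteristic, and its restriction to $\partial W$ has self-linking $-\epsilon/q$.

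\begin{proof}[Proof of Corollary \ref{cor:mobius}]
Write $p=nq-1$ with $n\geq1$. One pinch move takes $T_{2p,q}$ to the unknot $T_{2n,1}$, so $\gamma_4(T_{2p,q})=1$.

In \eqref{eq:h} we have $c_k=kn$ for $k<q$, and $c_q=nq-1$. Hence $h(p,q)=n-1$. Also $v_{p,q}(1)<\frac12$, since $q/p\leq\frac32$. Theorem~\ref{thm:cables} therefore gives
\begin{equation}\label{eq:last}
\delta_R(J_{2p,q},\s[\pm1])=\frac{1-1/q}{16}-V_0(J).
\end{equation}

Suppose that $J_{2p,q}$ bounds a M\"obius band, and write $\xi|_{\partial W}=u\PD[\mu_+]$. By \eqref{eq:kappa}, $u^2\equiv-\epsilon\pmod q$. Since $q\equiv3\pmod4$ is prime, $\epsilon=-1$ and $u\equiv\pm1$. Proposition~\ref{prop:ineq} with $c_1(\ts)=\xi$ now gives
\[
\frac{1-1/q}{16}\leq\delta_R(J_{2p,q},\s[\pm1]).
\]
Comparing with \eqref{eq:last}, we conclude that $V_0(J)=0$.

Finally, two pinch moves take $J_{4,3}$ to $J_{2,1}$ and then to the unknot, so $\gamma_4(J_{4,3})\leq2$.
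\end{proof}

\end{document}
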